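# Sharp energy asymptotics and exact minimizers for martensitic microstructures with low volume fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Zwicknagl determined the minimal energy of the Kohn–Müller model with arbitrary volume fraction up to constant factors. We find the sharp prefactor in both of their logarithmic regimes, for periodic and for free boundary conditions. In the periodic case we also find a $\ln\ln$ correction in the two-scale branching regime. For every volume fraction we determine, up to a universal factor, the parameter range in which the periodic minimizers are laminates, and in that range we identify all of them. In the free case we compute the crossover to the uniform state explicitly.

## 1. Known results and new results

Let $\varepsilon,\mu,L>0$ and $0<\theta\le\frac12$. We study the Kohn–Müller functional [KM] in the form used in [CZ]:
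$$J(u)=\mu\int_0^\infty\!\!\int_0^1|\nabla u|^2+\int_{-L}^0\!\int_0^1(\partial_1u)^2+\varepsilon\int_{-L}^0\!\int_0^1|\partial_2\partial_2u| .$$
The class $\mathcal A_{\rm free}$, called Neumann in [CZ], consists of all $u\in W^{1,2}_{\rm loc}((-L,\infty)\times(0,1))$ with $\partial_2u\in\{\theta,\theta-1\}$ a.e. in $\{x_1<0\}$. The class $\mathcal A_{\rm per}$ requires in addition $u(\cdot,0)=u(\cdot,1)$. In the periodic case interfaces are counted on $\mathbb T=\mathbb R/\mathbb Z$, as in [GM]. Remark 11 covers the other convention.

All constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are universal.

### Known results

Put $\hat\varepsilon=\varepsilon/\theta^2$, $r=\hat\varepsilon/(\mu^3L)$ and
$$S=\min\Big\{\hat\varepsilon^{2/3}L^{1/3},\ \big(\hat\varepsilon L\mu\ln(3+r)\big)^{1/2},\ \big(\hat\varepsilon L\mu\ln\tfrac1\theta\big)^{1/2}\Big\}.$$
The three terms correspond to branching, two-scale branching and laminates. Extending [KM] and [Co], Conti and Zwicknagl [CZ, Theorem 2.1] proved
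$$\inf_{\mathcal A_{\rm per}}J\asymp\theta^2\max\{\hat\varepsilon L,S\},\qquad \inf_{\mathcal A_{\rm free}}J\asymp\theta^2\min\{S,\hat\varepsilon^{1/2},\mu\}.\tag{1}$$

Later work gives a $\Gamma$-limit as $\theta\to0$ [CDZ], scaling laws for a vectorial model [CDMZ], and local bounds and asymptotic self-similarity [CDKZ]. To my knowledge, the prefactors of the logarithmic terms in (1) were not known.

Exact minimizers were known for $\theta=\frac12$. Giuliani and Müller [GM] showed that they are periodic laminates if $\varepsilon L^2$ and $\mu^3L/\varepsilon$ are small. Their proof uses reflection positivity, which relies on the symmetry of the two slopes.

For unequal slopes, De Luca, Ponsiglione and Spadaro [DPS] solved the one-dimensional problem under the constraint that one phase is a union of intervals of one prescribed length. See [PS] for the limit of an infinite slope.

### New results

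For $N>0$ and $\alpha>0$ set
$$t_N=\min\Big\{\frac1{\sqrt\theta},\frac{\sqrt{\varepsilon N}}{\mu\theta}\Big\},\qquad G_\alpha(N)=\frac{2\mu\theta^2}{\pi N}\ln(1+\alpha t_N),$$
and let $\mathcal E(\alpha)=\min_{N=1,2,\dots}\{2\varepsilon LN+G_\alpha(N)\}$.

**Theorem 1.** There are $c,C>0$ such that, for all parameters,
$$\mathcal E(c)\le\inf_{\mathcal A_{\rm per}}J\le\mathcal E(C).$$

In contrast with (1), the undetermined constants appear only inside the logarithm. For $r\ge3$ define
$$\Lambda=\ln\min\Big\{\frac1\theta,\sqrt{r\ln r}\Big\},\qquad N_0=\theta\Big(\frac{\mu\Lambda}{2\pi\varepsilon L}\Big)^{1/2},\qquad\gamma=\frac{\Lambda}{\pi N_0}.$$

**Corollary 2.** If $r\ge3$, $\Lambda\ge3$ and $N_0\ge1$, then
$$\inf_{\mathcal A_{\rm per}}J=\sqrt{\tfrac8\pi}\;\theta^2(\hat\varepsilon L\mu\Lambda)^{1/2}\Big(1+O\big(\Lambda^{-1}+N_0^{-2}\big)\Big).$$
If moreover $r\ln r\le\theta^{-2}$ (two-scale branching) and $N_0^2\ge\Lambda$, this reads
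$$\inf_{\mathcal A_{\rm per}}J=\tfrac2{\sqrt\pi}\,\theta^2(\hat\varepsilon L\mu)^{1/2}\big(\ln r+\ln\ln r+O(1)\big)^{1/2}.$$

Let $s_\theta$ be the 1-periodic function of mean zero with $s_\theta'=\theta-\chi_{(0,\theta)}$ on $(0,1)$. An *$N$-laminate* is a function equal to $N^{-1}s_\theta(N(x_2-y_0))+\text{const}$ for $x_1\le0$, extended to $x_1>0$ with least Dirichlet energy. Its energy is
$$\mathcal L(N)=2\varepsilon LN+\frac{\mu H(\theta)}N,\qquad H(\theta)=\frac1{\pi^3}\sum_{k\ge1}\frac{\sin^2\pi k\theta}{k^3}.$$

**Theorem 3.** Let
$$K=\min\Big\{\frac{\mu^2\theta}{\varepsilon},\ \Big(\frac{\mu^3L}{\varepsilon\ln(1/\theta)}\Big)^{1/2}\Big\}.$$
There are $c,C>0$ such that the following holds for all parameters.

(a) If $K\le c$, then $\min_{\mathcal A_{\rm per}}J=\min_{N=1,2,\dots}\mathcal L(N)$. The minimizers are exactly the $N$-laminates for which $N$ minimizes $\mathcal L$.

(b) If $K\ge C$, no minimizer in $\mathcal A_{\rm per}$ is independent of $x_1$ in $\{x_1<0\}$.

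For free boundary conditions we define a function $\Psi$ parametrically. For $0<a\le\frac12$ let
$$A(y)=\frac2\pi\operatorname{arcosh}\frac{\sin\pi a}{\sin\pi y}\quad(0<y<a),\qquad p=\frac2\pi\int_a^{1-a}\arccos\frac{\sin\pi a}{\sin\pi y}\,dy,$$
and
$$\gamma(a)=\int_0^aA(y)\,dy,\qquad\Psi(\gamma(a))=\int_0^a(1+p-2y)A(y)\,dy.$$
The function $\gamma(a)$ increases continuously from $0$ to $\gamma_c=4\mathsf G/\pi^2$, where $\mathsf G$ is Catalan's constant. For $\gamma\ge\gamma_c$ put $\Psi(\gamma)=\Psi(\gamma_c)$. This value is $7\zeta(3)/\pi^3$, as shown in Section 6.

**Theorem 4.** If $r\ge3$ and $\Lambda\ge3$, then
$$\inf_{\mathcal A_{\rm free}}J=\mu\theta^2\,\Psi(\gamma)\Big(1+O\Big(\frac{\ln\Lambda}\Lambda\Big)\Big).$$

As $\gamma\to0$ we have $\Psi(\gamma)/(2\gamma)\to1$, and $2\mu\theta^2\gamma$ is the leading term in Corollary 2. For $\gamma\ge\gamma_c$, $\mu\theta^2\Psi(\gamma)$ is the energy of the uniform state.

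Theorem 3 rests on the following inequality, in which $[f]^2=2\pi\sum_k|k||\hat f_k|^2$.

**Theorem 5.** Let $E\subset\mathbb T$ be a union of at most $N$ arcs with $|E|=\theta$, and let $f'=\theta-\chi_E$. Then $[f]^2\ge H(\theta)/N$. Equality holds if and only if $E$ consists of $N$ equal, equally spaced arcs.

We do not determine the prefactors of the fully branched regimes $\hat\varepsilon^{2/3}L^{1/3}$ and $\hat\varepsilon^{1/2}$, and we do not treat the plasticity model of [CZ].

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm and $|\psi|_{1/2}$ for the Hölder seminorm of exponent $\frac12$ on $\mathbb T$. For a periodic Lipschitz function $f$ put
$$W(f)=\sup\Big\{\int_{\mathbb T}f'\psi:\ |\psi|_{1/2}\le1\Big\}.$$
Smooth $\psi$ suffice, so the seminorm $W$ is lower semicontinuous under uniform convergence.

**Profiles.** A *profile* is a function $f$ on $[0,1]$ with $f'=\theta-\chi_{E_f}$ for some set $E_f$, which we regard as a subset of $\mathbb T$. It is periodic if and only if $|E_f|=\theta$.

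Let $2n(f)\le\infty$ be the number of jumps of $\chi_{E_f}$ on $\mathbb T$. We call the jumps *corners*, the arcs between them *segments*, and the value of $\chi_{E_f}$ the *phase*. Put $n(f)=\infty$ if $f$ is not a profile. For finite $M$, an $L^2$-bounded sequence of profiles with $n\le M$ has a subsequence converging uniformly to such a profile. In particular, $n$ is lower semicontinuous.

Suppose $J(u)<\infty$, and let $u^x=u(-x,\cdot)$. The map $x\mapsto u^x$ is absolutely continuous from $[0,L]$ to $L^2$, and each $u^x$ is 1-Lipschitz. Put $n(x)=n(u^x)$ and $N(u)=\min_{[0,L]}n(x)$. For an integer $M\ge N(u)$ define the *excess*
$$X_M(u)=\int_0^L\Big(\|\partial_xu^x\|^2+2\varepsilon\,(n(x)-M)_+\Big)dx.$$

**Trace norms.** The least Dirichlet energy of a periodic extension of $f$ to the half-strip is $[f]^2$. Without periodicity it is
$$[f]_{\rm free}^2=\sum_k\tfrac{\pi k}2a_k^2,\qquad\text{where }f=\sum_ka_k\cos\pi ky.$$
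We denote the associated bilinear forms by $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_{\rm free}$. By slicing,
$$J(u)\ge\mu[u^0]^2+2\varepsilon LN(u)+X_M(u)\qquad(u\in\mathcal A_{\rm per}),\tag{2}$$
$$J(u)\ge\mu[u^0]^2_{\rm free}+\varepsilon L(2N(u)-1)+X_M(u)\qquad(u\in\mathcal A_{\rm free}).\tag{3}$$

For periodic $f$ and for $\psi$ defined on $[0,\infty)\times\mathbb T$, Fourier series give
$$\Big|\int_0^1f'\,\psi(0,\cdot)\Big|\le[f]\,\|\nabla\psi\|.\tag{4}$$
If $\psi$ vanishes for $x_2\in\{0,1\}$, then (4) holds for all Lipschitz $f$ with $[f]_{\rm free}$ in place of $[f]$. To see this, expand $f$ in cosines and $\psi$ in sines. From now on $\int\psi$ and $|\psi|_{1/2}$ refer to the trace $\psi(0,\cdot)$.

Finally, for $0<h\le1$,
$$[s_h]^2=H(h)=-\frac1\pi\int_0^h\!\!\int_0^h\ln|2\sin\pi(y-y')|\,dy\,dy'.$$
Since $4t\le2\sin\pi t\le2\pi t$ on $[0,\frac12]$, we obtain
$$\ln\frac1h-\frac12\le\frac{\pi H(h)}{h^2}\le\ln\frac1h+\frac12\qquad(0<h\le\tfrac12).\tag{5}$$
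The upper bound also holds for $\frac12\le h\le1$, because $4\zeta(3)/\pi^2<\frac12$.

## 3. The trace is close to a profile with few corners

The next estimate is the main tool for all the lower bounds on $J$. Its constant does not depend on $M$ or $\theta$. Let $\iota=0$ in the periodic case and $\iota=1$ in the free case.

**Proposition 6.** Let $J(u)<\infty$ and $M\ge N(u)$. There is a profile $f$ such that $u^0-f$ is periodic and
$$n(f)\le M+\iota,\qquad W(u^0-f)\le150\,\varepsilon^{-1/2}X_M(u).$$

As in [GM], we trade elastic energy against additional interfaces, and we use a partition by midpoints of segments. The final telescoping argument follows the Bernstein method of free-knot spline approximation [DV].

**Sorting.** Let $I=[y_1,y_2]$ be an arc and $\sigma\in\{0,1\}$. To *sort $f$ on $I$ with $\sigma$ first* means to rearrange $\chi_{E_f}$ on $I$ so that all of phase $\sigma$ precedes all of phase $1-\sigma$. This changes $f$ by $\pm e_I$, where $e_I=0$ outside $I$ and
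$$e_I(y)=\min\Big\{\big|[y_1,y]\cap\{\text{phase }1-\sigma\}\big|,\ \big|[y,y_2]\cap\{\text{phase }\sigma\}\big|\Big\}\qquad(y\in I).$$
For fixed $\sigma$, shrinking $I$ decreases $e_I$ pointwise.

**Lemma 7.** Let $f,g$ be profiles, both periodic if $\iota=0$. Let $M,k$ be positive integers with $n(g)+\iota\le M$ and $n(f)\le M+k$. Then there is a profile $f^*$ such that $f^*-f$ is periodic and
$$n(f^*)\le M,\qquad\|f^*-f\|\le4\|f-g\|,\qquad W(f^*-f)\le21\sqrt k\,\|f-g\|.$$

*Proof.* If $n(f)\le M$, take $f^*=f$. Otherwise decrease $k$ so that $n(f)=M+k$. Put $d=f-g$.

*Step 1: windows.* Let $S_j$ be the segments of $g$ in cyclic order, and $\sigma_j$ their phases. If $\iota=1$ and $0$ is not a corner of $g$, cut at $0$ and insert $\{0\}$ as a degenerate segment of the opposite phase. There are at most $2M$ segments, their phases alternate, and $d$ is monotone on each of them.

Let $z_j$ be the midpoint of $S_j$ and $I_j=[z_j,z_{j+1})$. Consider sorting $f$ on $I_j$ with $\sigma_j$ first. For $y\in S_j$, the number $|d(y)-d(z_j)|$ is the measure of the set between $y$ and $z_j$ on which $f$ has phase $1-\sigma_j$. Hence $e_{I_{j-1}}+e_{I_j}\le|d-d(z_j)|$ on $S_j$.

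Write $\delta=d(z_j)$. On one half of $S_j$, monotonicity gives $d\delta\ge\delta^2$ and $d^2\ge\delta^2$, so $(d-\delta)^2\le2d^2-2\delta^2$ there. On the other half, $(d-\delta)^2\le2d^2+2\delta^2$. Integrating and summing,
$$\sum_j\|e_{I_j}\|^2\le2\|d\|^2.$$

*Step 2: rounding the windows.* Let $I_j'$ be the union of the segments of $f$ whose midpoints lie in $I_j$. These possibly empty arcs tile $\mathbb T$ in cyclic order. Sort $f$ on each $I_j'$ with $\sigma_j$ first, and call the result $f^\circ$. Its cyclic sequence of phases arises from $\sigma_1\sigma_2\,\sigma_2\sigma_3\cdots$ by deleting letters. Thus $n(f^\circ)\le M$.

If $I_j'$ contains at most one segment, then $e_{I_j'}=0$. Otherwise let $I_j''\subset I_j$ be the arc between the midpoints of its first and last segments. Let $\Theta:I_j''\to I_j'$ stretch the two end pieces by the factor 2 and fix the rest. This map preserves phases and has slope at most 2, so $e_{I_j'}\circ\Theta\le2e_{I_j''}$. Therefore $\|e_{I_j'}\|^2\le8\|e_{I_j}\|^2$, and
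$$\|f^\circ-f\|\le4\|d\|.$$

*Step 3: changing only $O(k)$ segments.* Remove the first segment of $I_j'$ if it has phase $\sigma_j$, and the last if it has phase $1-\sigma_j$. This does not affect the sorting. What remains, if nonempty, is a *block* of $2b_j$ consecutive segments. Sorting exchanges the phases at the two ends of a block.

If $\sum b_j\le3k$, take $f^*=f^\circ$.

Otherwise, colour the blocks with three colours so that distinct cyclically consecutive blocks have different colours. One colour class has $\sum b_j\ge k$. Keep only this class. Then remove pairs of segments from the ends of its blocks, discarding empty blocks, until $\sum b_j=k$. Let $f^*$ be obtained by sorting only the remaining blocks.

Each remaining block is flanked on both sides by unchanged segments. When only one block remains, this follows from $2k\le2n(f)-2$. Sorting a flanked block replaces its $2b_j+1$ corners, endpoints included, by one. Hence $n(f^*)=n(f)-k=M$.

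In both cases $|f^*-f|\le|f^\circ-f|$. Moreover, $e=f^*-f$ is supported on at most $\sum(2b_j+1)\le9k$ nonoverlapping intervals, on each of which it is affine and of one sign. On such an interval $I$, the layer-cake formula gives, for smooth $\psi$ with $|\psi|_{1/2}\le1$,
$$\Big|\int_Ie\psi'\Big|\le|I|^{1/2}\max_I|e|\le\sqrt3\,\|e\|_{L^2(I)}.$$
By Cauchy–Schwarz, $W(e)\le\sqrt{27k}\,\|e\|\le21\sqrt k\,\|d\|$. ∎

*Proof of Proposition 6.* For $i\ge0$ let
$$x^{(i)}=\min\{x\in[0,L]:\ n(x)\le M+100^i-1\},\qquad g_i=u^{x^{(i)}},\qquad\delta_i=\|g_{i+1}-g_i\|.$$
Since $n$ is finite a.e., $x^{(i)}$ decreases to $0$, and $g_i\to u^0$ uniformly. On $[x^{(i+1)},x^{(i)})$ we have $n-M\ge100^i$. Hence
$$\sum_i10^i\delta_i\le\int_0^L\|\partial_xu^x\|\,(n-M)_+^{1/2}\,dx\le\frac{X_M(u)}{2\sqrt{2\varepsilon}}.\tag{6}$$

Fix $j$ and put $f_j=g_j$. For $i=j-1,\dots,0$, apply Lemma 7 to $f_{i+1}$ and $g_i$, with $M+\iota+100^i-1$ in place of $M$ and with $k=100^{i+1}$. Call the result $f_i$.

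Let $d_i=\|f_{i+1}-g_i\|$ for $i<j$, and $d_j=0$. Then $\|f_i-g_i\|\le5d_i$, so $d_i\le5d_{i+1}+\delta_i$. Multiplying by $10^i$ and summing gives $\sum10^id_i\le2\sum10^i\delta_i$. Consequently, by (6),
$$W(g_j-f_0)\le210\sum_i10^id_i\le420\sum_i10^i\delta_i\le150\,\varepsilon^{-1/2}X_M(u).$$
Also $n(f_0)\le M+\iota$, the function $g_j-f_0$ is periodic, and $\|f_0-g_0\|$ is bounded independently of $j$. Let $j\to\infty$ and pass to a uniformly convergent subsequence of the $f_0$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

The next two lemmas are versions, with explicit constants, of the logarithmic test function and the branching construction in [CZ].

**Lemma 8.** Let $E\subset\mathbb T$ be a union of at most $N$ arcs, where $N\ge1$. Let $0<h<1$ satisfy $|E|\le h$, and put $\lambda=\ln(1/h)$. There is a Lipschitz function $\rho:[0,\infty)\times\mathbb T\to[0,\lambda]$ that vanishes on $\{0\}\times E$ and satisfies
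$$\|\nabla\rho\|^2\le\pi N\lambda,\qquad\int\rho\ge\lambda-3,\qquad|\rho|_{1/2}\le\sqrt{N/h}.$$

*Proof.* Let the arcs have centres $y_i$ and lengths $l_i$. Put $R_i=l_i/2+h/N$, so that $\sum R_i\le3h/2$. Define
$$\rho(z)=\min\Big\{\lambda,\ \min_i\ln_+\frac{\operatorname{dist}(z,(0,y_i))}{R_i}\Big\}.$$
Each truncated logarithm has Dirichlet energy at most $\pi\lambda$. Next,
$$\int(\lambda-\rho)\le\sum_i\int_{\mathbb R}\ln_+\frac{R_i}{h|y|}\,dy=\sum_i\frac{2R_i}h\le3.$$
Finally, $|\rho(0,y)-\rho(0,y')|\le\ln(1+N|y-y'|/h)\le(N|y-y'|/h)^{1/2}$. ∎

**Lemma 9.** Let $0<m<w$ and $\ell>0$. There is a continuous function $v$ on $[0,\infty)\times[0,w]$ with the following properties:

- $v(x,0)=0$, $v(x,w)=m$ and $v(0,y)=my/w$;
- for $x>0$, $\partial_yv(x,\cdot)$ is the indicator of a union of $\nu(x)$ intervals;
- for $x\ge\ell$, $v$ is independent of $x$ and $\nu(x)=1$;
- $\iint(\partial_xv)^2\le m^2w/\ell$ and $\int_0^\ell\nu\le6\ell$.

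*Proof.* For $j\ge0$ and $3^{-j-1}\ell\le x\le3^{-j}\ell$, let $\tau$ increase linearly from 0 to 1 as $x$ decreases. Put $m_j=2^{-j}m$ and $g_j=2^{-j}(w-m)$. Divide $[0,w]$ into $2^j$ equal cells. In each cell let $\partial_yv$ take the values $0,1,0,1,0,1,0$ on consecutive intervals of lengths
$$\frac{g_j}4,\quad\frac{\tau m_j}2,\quad\frac{g_j}4,\quad(1-\tau)m_j,\quad\frac{g_j}4,\quad\frac{\tau m_j}2,\quad\frac{g_j}4.$$
Consecutive generations match, and $v(x,y)\to my/w$ uniformly as $x\to0$. We have $|\partial_\tau v|=m_j/2$ on the third and fifth intervals, and $\partial_\tau v=0$ elsewhere. Generation $j$ therefore contributes at most $\frac3{16}(\frac34)^jm^2w/\ell$ to the first integral and $2(\frac23)^j\ell$ to the second. ∎

We call $v$ a *tree*. To build a competitor, we place trees on nonoverlapping intervals and set $u^x(y)=\theta y-v(x,y)$, where $v$ is continuous in $y$ and constant between trees. If $\ell\le L$, each tree costs at most
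$$2\varepsilon L+m^2w/\ell+10\varepsilon\ell\tag{7}$$
in $\{x_1<0\}$. If $w=m$, we use a straight strip instead, at cost $2\varepsilon L$.

### Lower bound in Theorem 1

Let $u\in\mathcal A_{\rm per}$ have finite energy, and put $N=N(u)$ and $X=X_N(u)$. Take $f$ from Proposition 6 with $M=N$. Then $|E_f|=\theta$.

Put $h=(200/t_N)^2\ge\theta$, and suppose first that $h<1$. Take $\rho$ from Lemma 8 for $E=E_f$, and let $\beta=\theta/(\pi N)$. Since $\int f'\rho=\theta\int\rho$, inequality (4) gives
$$[u^0]^2\ge2\beta\int(u^0)'\rho-\beta^2\|\nabla\rho\|^2\ge\frac{\theta^2}{\pi N}(\lambda-6)-\frac{300\,\theta X}{\pi\sqrt{\varepsilon Nh}}.$$
As $\mu\theta/\sqrt{\varepsilon Nh}\le1/200$, we obtain
$$\mu[u^0]^2+\frac X2\ge\frac{2\mu\theta^2}{\pi N}\ln\frac{t_N}{200e^3}.\tag{8}$$
If $h\ge1$, then (8) is trivial.

Next use $\rho_1=\min\{1,N\operatorname{dist}(\cdot,E_f)\}$. It satisfies $[\rho_1]^2\le\|\rho_1\|\|\rho_1'\|\le N$ and $|\rho_1|_{1/2}\le\sqrt N$. Moreover, $\rho_1\ge\frac18$ on a set of measure at least $\frac14$. Thus
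$$\frac\theta{32}\le\int f'\rho_1\le\sqrt N\big([u^0]+150\,\varepsilon^{-1/2}X\big),$$
which implies
$$\mu[u^0]^2+\frac X2\gtrsim\frac{\mu\theta^2}N\min\{1,t_N\}.\tag{9}$$

Use (8) if $t_N\ge400e^3$, and (9) otherwise. For a small universal $c$ we get $\mu[u^0]^2+X/2\ge G_c(N)$. By (2),
$$J(u)\ge\mathcal E(c)+\tfrac12X_{N(u)}(u).\tag{10}$$

### Upper bound in Theorem 1

Let $\alpha=e^{50}$, and let $N$ attain $\mathcal E(\alpha)$. Since $t_{4N}\le2t_N$, we have $G_\alpha(4N)\le G_\alpha(N)/2$. Comparing $N$ with $4N$ therefore gives $12\varepsilon LN\ge G_\alpha(N)$. With $\tau=\min\{1,t_N\}$ it follows that
$$\ell:=\frac{\mu\theta^2\tau}{30\,\varepsilon N^2}\le L.$$

Put $h=\tau^2/t_N^2\in[\theta,1]$. Use $N$ equally spaced trees with $m=\theta/N$ and $w=h/N$, or straight strips if $h=\theta$. Extend harmonically to $x_1>0$.

Up to translations, the trace is $(\theta/h)N^{-1}s_h(Ny)$. By (5) and $H(1)=0$, the energy in $\{x_1>0\}$ is
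$$\frac{\mu\theta^2H(h)}{Nh^2}\le\frac{\mu\theta^2}{\pi N}\Big(2\ln_+t_N+\frac\tau2\Big).$$
If $h>\theta$, then $t_N=\sqrt{\varepsilon N}/(\mu\theta)$, and hence
$$N\big(m^2w/\ell+11\varepsilon\ell\big)\le31\mu\theta^2\tau/N.\tag{11}$$
Together with (7), this yields
$$J\le2\varepsilon LN+\frac{2\mu\theta^2}{\pi N}\big(\ln_+t_N+50\tau\big)\le\mathcal E(\alpha).$$
For $t_N\le1$, the last step uses the concavity of $t\mapsto\ln(1+\alpha t)$. ∎

### Proof of Corollary 2

The definitions give
$$2\varepsilon LN_0=\mu\theta^2\gamma,\qquad Q:=\frac{\varepsilon N_0}{\mu^2\theta^2}=\Big(\frac{r\Lambda}{2\pi}\Big)^{1/2}.\tag{12}$$
If $e^\Lambda<1/\theta$, then $\Lambda\asymp\ln r$. If $e^\Lambda=1/\theta$, then $r\ln r\ge\theta^{-2}$. In that case either $r\ge\theta^{-2}$ or $\ln r<2\Lambda$, and both alternatives give $2r\Lambda\ge\theta^{-2}$. Thus, whenever $r,\Lambda\ge3$,
$$e^\Lambda\lesssim Q,\qquad\text{and}\qquad e^\Lambda\asymp Q\ \text{ if }e^\Lambda<1/\theta.\tag{13}$$

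In particular $t_{N_0}^2\asymp e^\Lambda$. Let $\alpha$ be either constant of Theorem 1. For $N=\nu N_0$ with $\frac13\le\nu\le3$,
$$2\varepsilon LN+G_\alpha(N)=\mu\theta^2\gamma\big(\nu+\nu^{-1}+O(1/\Lambda)\big).$$
For $\nu>3$ the first term alone exceeds $3\mu\theta^2\gamma$. For $\nu<\frac13$ we have $G_\alpha(N)\ge\mu\theta^2\gamma(3-O(1/\Lambda))$, because $G_\alpha$ is decreasing. Hence $\mathcal E(\alpha)\ge\mu\theta^2\gamma(2-O(1/\Lambda))$.

The choice $N=\lceil N_0\rceil$ gives $\nu+\nu^{-1}\le2+N_0^{-2}$, and so the matching upper bound. Finally, $2\mu\theta^2\gamma=\sqrt{8/\pi}\,\theta^2(\hat\varepsilon L\mu\Lambda)^{1/2}$. ∎

By (10), minimizers in this regime satisfy $X_{N(u)}(u)\lesssim(\Lambda^{-1}+N_0^{-2})J(u)$. So the elastic energy of the martensite and the energy of the additional interfaces created by branching are both of lower order.

## 5. Exact minimizers

### Proof of Theorem 5

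We represent a union of arcs by a finite Blaschke product. This representation is known (see [Cou]); we recall its proof.

Identify $y\in\mathbb T$ with $e^{2\pi iy}$. Suppose $E$ has exactly $n\le N$ components, running from $\xi_j$ to $\eta_j$ on the unit circle. Integrating the power series gives, for $|z|<1$,
$$R_E(z):=\exp\Big(i\pi\int_E\frac{e^{2\pi iy}+z}{e^{2\pi iy}-z}\,dy\Big)=e^{i\pi\theta}\prod_{j=1}^n\frac{1-\bar\eta_jz}{1-\bar\xi_jz}.$$
The argument of $R_E$ is $\pi$ times the Poisson integral of $\chi_E$. So $R_E$ is a rational function of degree $n$ that maps the disc into the upper half-plane. On the circle, away from the endpoints, it is negative on $E$ and positive off $E$.

For $I=(0,\theta)$, $R_I$ is a Möbius map of the disc onto the upper half-plane. Hence $B=R_I^{-1}\circ R_E$ is a Blaschke product of degree $n$ with
$$B(0)=0,\qquad\chi_E=\chi_I\circ B\quad\text{a.e. on }\mathbb T.$$

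Composition with $B$ has three standard properties.

1. It preserves integrals over $\mathbb T$, by the mean value property and $B(0)=0$ (Löwner's lemma).
2. It commutes with taking the conjugate function $g\mapsto\tilde g$.
3. It multiplies $[\,\cdot\,]^2$ by $n$, since the Dirichlet integral is conformally invariant and $B$ covers the disc $n$ times.

Write $s=s_\theta$ and $\omega=N^{-1}s\circ B$. We have $f'=s'\circ B$, and in general $\langle f,g\rangle=-\int f'\tilde g$. Therefore
$$\langle f,\omega\rangle=-\frac1N\int(s'\tilde s)\circ B=-\frac1N\int s'\tilde s=\frac{H(\theta)}N,\qquad[\omega]^2=\frac{nH(\theta)}{N^2}.$$
Expanding $[f-\omega]^2$ yields
$$[f]^2=\Big(2-\frac nN\Big)\frac{H(\theta)}N+[f-\omega]^2.\tag{14}$$
This proves the inequality.

Equality forces $n=N$ and $f'=\omega'=N^{-1}|B'|\,f'$ a.e. So $|B'|=N$ on the circle, and $B$ is a rotation of $z^N$. Thus the arcs are equal and equally spaced. The converse follows by scaling. ∎

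The remainder in (14) gives a stability estimate, with no assumption on the lengths of the segments.

**Lemma 10.** Let $f$ be a periodic profile with $n(f)\le M$. For every periodic Lipschitz function $e$,
$$[f+e]^2\ge\frac{H(\theta)}M-C\sqrt{\theta/M}\;W(e).$$

*Proof.* Take $\omega$ as above with $N=M$, and put $m=\theta/M$. Then $\operatorname{osc}\omega\le m$. Let $P$ denote averaging over centred intervals of length $m$, and set
$$g=P\omega+(f-Pf).$$
Both summands are 1-Lipschitz, and $|f-Pf|\le m/4$. Thus $g$ is 2-Lipschitz with oscillation at most $2m$, which gives $|g|_{1/2}\le2\sqrt m$.

Privalov's theorem [Z, Ch. III, §13] states that $|\tilde g|_{1/2}\le C|g|_{1/2}$. Hence
$$|\langle e,g\rangle|=\Big|\int e'\tilde g\Big|\le C\sqrt m\,W(e).$$

We have $f=g+P(f-\omega)$, and $P$ does not increase $[\,\cdot\,]$. By (14),
$$[f+e]^2\ge\frac{H(\theta)}M+2\langle e,g\rangle+[f-\omega]^2-2[e][f-\omega]+[e]^2.$$
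The last three terms form a square. ∎

### Proof of Theorem 3

Let $N_*$ minimize $\mathcal L$ over the positive integers, and put $\kappa=\mu^2\theta/(\varepsilon N_*)$. By the convexity of $\mathcal L$ and (5),
$$N_*\asymp\max\Big\{1,\ \theta\Big(\frac{\mu\ln(1/\theta)}{\varepsilon L}\Big)^{1/2}\Big\},\qquad\text{so that}\qquad\kappa\asymp K.$$

(a) Let $u\in\mathcal A_{\rm per}$ have finite energy, and put $N=N(u)$. For any integer $M\ge\max\{N,N_*/6\}$, Proposition 6, Lemma 10 and (2) give
$$J(u)\ge2\varepsilon LN+\frac{\mu H(\theta)}M+(1-C\sqrt\kappa)X_M(u).\tag{15}$$
Choose $c$ so small that $C\sqrt\kappa\le\frac12$.

Suppose first that $N<N_*/6$. Take $M=\lceil N_*/6\rceil\le N_*/3$. Then $J(u)>3\mu H(\theta)/N_*$. On the other hand, $\mathcal L(N_*)\le\mathcal L(N_*-1)$ gives $2\varepsilon LN_*\le\mu H(\theta)/(N_*-1)$. Hence $\mathcal L(N_*)\le3\mu H(\theta)/N_*<J(u)$.

If $N\ge N_*/6$, take $M=N$. Then
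$$J(u)\ge\mathcal L(N)+\tfrac12X_N(u)\ge\mathcal L(N_*).$$
The $N_*$-laminates attain this value. Equality forces $N$ to minimize $\mathcal L$ and $X_N(u)=0$, so $u$ is independent of $x_1$ in $\{x_1<0\}$. It also forces equality in Theorem 5 and a least-energy extension to $x_1>0$. So $u$ is an $N$-laminate.

(b) By Theorem 5, every $u\in\mathcal A_{\rm per}$ that is independent of $x_1$ in $\{x_1<0\}$ has $J(u)\ge\mathcal L(N_*)$. Let $C_1$ be the upper constant in Theorem 1. Since $t_{N_*}\le(\kappa\theta)^{-1/2}$ and $\theta\le\frac12$, for large $\kappa$ we have
$$2\ln(1+C_1t_{N_*})\le\ln\frac1\theta+2\ln\big(2^{-1/2}+C_1\kappa^{-1/2}\big)<\ln\frac1\theta-\frac12.$$
Theorem 1 and (5) now give $\inf J\le2\varepsilon LN_*+G_{C_1}(N_*)<\mathcal L(N_*)$. ∎

**Remark 11.** Suppose that, in the periodic case, an interface lying on the line $x_2=0$ is not charged. The lower bounds then drop by at most $\varepsilon L$. Translating our competitors so that one straight interface lies on this line saves $\varepsilon L$ for laminates and $\varepsilon(L-\ell)$ for trees. The loss $\varepsilon\ell$ is already allowed for in (11). So Theorem 1, Corollary 2 and Theorem 3 hold for $J+\varepsilon L$. The minimizers in Theorem 3(a) are then the optimal laminates with an interface on $x_2=0$.

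## 6. Proof of Theorem 4

### The limit potential

The function $\Psi$ is the value of an obstacle problem, analogous to the mean-field problem for Ginzburg–Landau vortices [SS]. We write down its solution directly.

Let $\gamma=\gamma(a)\le\gamma_c$. Put $z=x_2+ix_1$ on the half-strip $x_1>0$, $0<x_2<1$. There $\sin\pi a/\sin\pi z$ takes values in the right half-plane slit along $[\sin\pi a,\infty)$. So the principal branch defines a holomorphic function $F$ by
$$F'(z)=\frac2\pi\arcsin\frac{\sin\pi a}{\sin\pi z},\qquad F(i\infty)=0.$$
The derivative decays exponentially and is bounded except for logarithmic singularities at the two corners. Hence $F$ is continuous up to the boundary and has finite Dirichlet energy.

Put $\varphi=-\operatorname{Im}F$, and let $U$ be the trace of $\operatorname{Re}F$ on $x_1=0$. On the two sides $F'$ is purely imaginary, so $\varphi=0$ there. On $x_1=0$, the boundary values of $F'$ give the following.

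- We have $\varphi'=A$ on $(0,a)$, $\varphi=\gamma$ on $[a,1-a]$, and $\varphi(1-y)=\varphi(y)$.
- The function $\vartheta=1-U'$ equals $\frac2\pi\arccos(\sin\pi a/\sin\pi y)$ on $[a,1-a]$ and vanishes elsewhere. Thus $0\le\vartheta\le1$ and $\int\vartheta=p$.

By the maximum principle, $0\le\varphi\le\gamma$. By reflection, $F=\sum_{k\ge1}a_ke^{i\pi kz}$ with real $a_k$. Consequently
$$\langle U,q\rangle_{\rm free}=\int q'\varphi\quad\text{for Lipschitz }q,\tag{16}$$
and
$$D:=\|\nabla\varphi\|^2=[U]^2_{\rm free}=\int\varphi-\gamma p.$$
Since $\int\varphi=\int_0^a(1-2y)A(y)\,dy$, we have
$$\Psi(\gamma)=\int\varphi+\gamma p=2\int\varphi-D=D+2\gamma p.\tag{17}$$

The trace of $\varphi$ is concave, so $\gamma/2\le\Psi(\gamma)\le2\gamma$. The bounds $\ln_+\frac{2a}{\pi y}\le\frac\pi2A(y)\le\ln\frac{2a}y$ show that
$$|\varphi|_{1/2}^2\le2\int_0^aA^2\lesssim a\lesssim\gamma.\tag{18}$$

For $a=\frac12$ we have $A(y)=\frac2\pi\ln\cot\frac{\pi y}2$ and $U'=1$. This gives $\gamma_c=4\mathsf G/\pi^2$ and $\Psi(\gamma_c)=[y]_{\rm free}^2=7\zeta(3)/\pi^3$.

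### Lower bound

Decreasing $L$ does not increase $\inf J$, and does not decrease $r$ or $\Lambda$. Also $\gamma^2=2\varepsilon L\Lambda/(\pi\mu\theta^2)$ is continuous in $L$ and tends to $0$ as $L\to0$. We may therefore assume $\gamma\le\gamma_c$, which implies $N_0\ge\Lambda/2$. We may also assume that $\Lambda$ exceeds a large universal constant, since otherwise the lower bound is trivial.

It suffices to consider $u\in\mathcal A_{\rm free}$ with $J(u)\le2\mu\theta^2\gamma$. Put $N=N(u)$ and $X=X_N(u)$. By (3) and (12),
$$N+1\le3N_0,\qquad[u^0]_{\rm free}\le\theta.$$

Take $f$ from Proposition 6 with $M=N$, so that $E_f$ has at most $N+1$ arcs. Split the cosine series of $u^0$ at frequency $\theta^{-2}$. Estimate the low frequencies by $[u^0]_{\rm free}$ and the high frequencies by $\|(u^0)'\|\le1$. Cauchy–Schwarz gives
$$|E_f|=\theta-\big(u^0(1)-u^0(0)\big)\lesssim\theta\sqrt{\ln(1/\theta)}\le\sqrt\Lambda\,e^{-\Lambda}.$$
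Hence $|E_f|\le h:=\Lambda e^{-\Lambda}$.

Take $\rho$ from Lemma 8 for $E_f$, with $N+1$ in place of $N$ and $\lambda=\Lambda-\ln\Lambda$. Set
$$\psi=\min\{\varphi,\ \gamma\rho/\Lambda\}.$$
This function vanishes on the sides and on $\{0\}\times E_f$, and it satisfies $\psi\ge\varphi-\gamma(1-\rho/\Lambda)$. Therefore
$$\int\psi\ge\int\varphi-\gamma\,\frac{3+\ln\Lambda}\Lambda,\qquad\|\nabla\psi\|^2\le D+\frac{\pi\gamma^2(N+1)}\Lambda=D+\frac{2\varepsilon L(N+1)}{\mu\theta^2}.$$

By Lemma 8 and (18), $|\psi|_{1/2}^2\lesssim(\Lambda+1/h)/N_0$. By (12) and (13), $\mu^2\theta^2/\varepsilon\lesssim N_0e^{-\Lambda}$. Hence $\mu^2\theta^2|\psi|_{1/2}^2/\varepsilon\lesssim1/\Lambda$. For large $\Lambda$ it follows that
$$2\mu\theta\,|\psi|_{1/2}\,W(u^0-f)\le X.$$

The free version of (4) now yields
$$\mu[u^0]_{\rm free}^2\ge2\mu\theta\int(u^0)'\psi-\mu\theta^2\|\nabla\psi\|^2\ge\mu\theta^2\Big(2\int\psi-D\Big)-X-2\varepsilon L(N+1).$$
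Insert this into (3) and use (17):
$$J(u)\ge\mu\theta^2\Big(\Psi(\gamma)-2\gamma\,\frac{3+\ln\Lambda}\Lambda\Big)-3\varepsilon L.$$
Since $\varepsilon L\le\mu\theta^2\gamma/\Lambda$ and $\Psi(\gamma)\ge\gamma/2$, the lower bound follows.

### Upper bound

If $\gamma\ge\gamma_c$, take $u=\theta x_2$ in $\{x_1<0\}$ with its least-energy extension.

Suppose $\gamma<\gamma_c$. Then $p>0$ and $N_0\ge\Lambda/2$. Put
$$n=\lceil N_0p\rceil,\qquad m=\frac{\theta p}n\le\frac\theta{N_0},\qquad h=e^{-\Lambda}\ge\theta,\qquad w=\frac{hm}\theta.$$
Choose $a=y_0<\dots<y_n=1-a$ with $\theta\int_{y_i}^{y_{i+1}}\vartheta=m$. Then $d_i:=y_{i+1}-y_i\ge m/\theta\ge w$. For $0\le i<n$, place a tree with $\ell=L/\Lambda$ on $[y_i,y_i+w]$. If $h=\theta$, use straight strips.

If $h>\theta$, then $h\asymp1/Q$ by (13), so
$$n\Big(\frac{m^2w}\ell+10\varepsilon\ell\Big)\lesssim\frac{\theta^2\Lambda}{QN_0^2L}+\frac{\varepsilon LN_0}\Lambda\lesssim\frac{\mu\theta^2\gamma}\Lambda.$$
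In both cases, by (7) and (12), the energy in $\{x_1<0\}$ is at most
$$\mu\theta^2\gamma\,(p+C/\Lambda).\tag{19}$$

Up to a constant, the trace is $\theta U-\sum q_i$. Here $q_i$ is supported on $[y_i,y_{i+1}]$, and on this interval
$$q_i'=\frac mw\chi_{[y_i,y_i+w]}-\theta\vartheta.$$
Each $q_i$ first increases from $0$ and then decreases to $0$, so $q_i\ge0$. Since $\varphi$ is constant on $[a,1-a]$, (16) gives $\langle U,q_i\rangle_{\rm free}=0$.

Because $\int q_i'=0$, the harmonic extension $\bar q_i$ of $q_i$ to the half-plane has energy
$$\frac1\pi\iint\ln\frac{d_i}{|y-y'|}\;q_i'(y)\,q_i'(y')\,dy\,dy'.$$
The kernel is nonnegative on the support, so the cross term between the two parts of $q_i'$ is nonpositive. For this kernel, a nonnegative density on $[y_i,y_{i+1}]$ of mass $m$, bounded by $m/b$, has potential at most $m(\ln(d_i/b)+2)$. Applying this with $b=w$ and with $b=m/\theta$, we find
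$$\|\nabla\bar q_i\|^2\le\frac{m^2}\pi\Big(\Lambda+2\ln\frac{d_i\theta}m+4\Big).$$

The function $\max_i\bar q_i$ extends $\sum q_i$, and its energy is at most $\sum\|\nabla\bar q_i\|^2$. Using $\ln t\le t$, $\sum d_i\le1$ and $nm=\theta p$, we get
$$\Big[\sum q_i\Big]_{\rm free}^2\le\frac{\theta pm\Lambda}\pi+Cm\theta\le\theta^2\gamma\,(p+C/\Lambda).$$
Combining this with (19) and (17),
$$\inf_{\mathcal A_{\rm free}}J\le\mu\theta^2\big(D+2\gamma p+C\gamma/\Lambda\big)\le\mu\theta^2\Psi(\gamma)\,(1+C/\Lambda).\qquad∎$$
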